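\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation and terminology}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\E{\mathsf E}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\ii{\mathrm i}
\renewcommand\preceq{\preccurlyeq}
\renewcommand\succeq{\succcurlyeq}
\DeclareMathOperator\ndeg{ndeg}
\DeclareMathOperator\dwm{dwm}
\DeclareMathOperator\Ri{Ri}
\DeclareMathOperator\Res{Res}

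\title{Primitive Recursive Quantifier Elimination for Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The differential field of transseries is known to have quantifier elimination and a decidable theory, but the existing proofs give no bounds. We give an elimination procedure and show that it is primitive recursive. Hence the first-order theory of the transseries, which is also that of every maximal Hardy field, is primitive recursive. For equations of fixed order in one unknown, solvability is decidable in elementary time. The main step replaces a quantifier over the solutions of an algebraic differential equation by a fixed number of simpler quantifiers, a number which depends neither on the order nor on the degree.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Transseries are formal series built from real numbers and an infinitely large variable $x$ by means of exponentials, logarithms and infinite sums. They form an ordered valued differential field $\T$ with constant field $\R$; see \cite[Appendix~A]{ADH}. Aschenbrenner, van den Dries and van der Hoeven axiomatized the theory of $\T$ and proved that it eliminates quantifiers in a natural language \cite{ADH}. They later showed that all maximal Hardy fields have the same theory \cite{Hardy}. So it is decidable whether a system of algebraic differential equations and asymptotic inequalities has a solution in $\T$, or in some Hardy field. The algorithm so obtained, however, is a search through all formal proofs. The transfinite arguments behind it do not say how long that search takes.

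Parts of the theory have been made effective. Van der Hoeven's Newton polygon method \cite{vdH} expands solutions term by term, and \cite{CFH} gives a zero test for differentially algebraic transseries. Closest to our work is that of Ziegler Hunts~\cite{ZH}. As a step toward an algorithmic treatment of differential equations over $\T$, he expressed the equalizers which drive the Newton polygon method by explicit formulas, and showed that eventual equalizers are uniformly definable. In this paper we make the whole elimination theory effective, in the sense in which Cohen \cite{Cohen} did so for the real and $p$-adic fields.

\begin{notation}
An \emph{$H$-closed field} is a Liouville closed $\omega$-free newtonian $H$-field. The $H$-closed fields with small derivation are exactly the models of the theory of $\T$ \cite[Corollary~16.6.3]{ADH}. Let $\cL$ be the language of ordered differential rings. Let $\cL_{\Lambda\Omega}$ be $\cL$ together with multiplicative inversion, the dominance relation $\preceq$, and the predicates
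\[
\Lambda(f)\iff \exists y\,(y\succ1\wedge f=-y^{\dagger\dagger}),\qquad
\Omega(f)\iff\exists y\,(y\ne0\wedge 4y''+fy=0),
\]
where $y^\dagger=y'/y$. This is the language in which \cite{ADH} eliminates quantifiers. Two formulas are \emph{equivalent} if they are so in all $H$-closed fields. A function is \emph{elementary} if it is computable in time bounded by a tower of exponentials of fixed height.
\end{notation}

\begin{thm}\label{main}
There is a primitive recursive map which assigns to each $\cL_{\Lambda\Omega}$-formula an equivalent quantifier-free $\cL_{\Lambda\Omega}$-formula.
\end{thm}

\begin{cor}\label{decide}
The first-order theory of $\T$, and hence of every maximal Hardy field, is primitive recursive.
\end{cor}

\noindent
For a single equation, the height of our bound depends only on the order.

\begin{thm}\label{fixedorder}
Let a nonzero $P\in\Z[x]\{Y\}$ of order $r$ be given, together with a boolean combination of conditions $Q(y)>0$ and $Q(y)\preceq R(y)$, where $Q,R\in\Z[x]\{Y\}$ have any order. Whether some zero of $P$ in $\T$ satisfies it can be decided in time bounded by a tower of exponentials of height $2^{O(r)}$ in the length of the input.
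\end{thm}

\noindent
The obvious induction on differential polynomials lowers the degree one step at a time, and calls on the case of smaller order at each step. Such a recursion is of Ackermann type. We show that a \emph{fixed} number of calls suffices. From a solution $y$ of an equation of order $r$ we obtain, by solving a fixed number of simpler equations, an approximation to $y$ at which a criterion of Newton--Kantorovich type holds. This criterion is semialgebraic, and it implies that a solution exists. The solution itself is never computed.

We use the structure theory of \cite{ADH} as a black box, and from \cite{ZH} the explicit equalizers and the analysis of compositional conjugation. Locating a cluster of zeros by a zero of a derivative is the idea behind the unravelling process of \cite{vdH,ADH}. The domination of an algebraic function by its first Taylor coefficients comes from Cartwright's theorem; compare \cite{RY}.

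Section~\ref{sec:prelim} collects the facts we need. Section~\ref{sec:small} introduces the quantifier ``for all sufficiently small infinite $\ell$'', which replaces the valuation. Section~\ref{sec:order} contains the main step. Section~\ref{sec:ineq} treats inequalities and proves Corollary~\ref{decide} and Theorem~\ref{fixedorder}. Section~\ref{sec:elimE} removes the new quantifier and completes the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\noindent
\emph{Throughout, $K$ is an $H$-closed field}, with constant field $C$, valuation ring $\cO$, and valuation $v\colon K^\times\to\Gamma$.

\subsection{Conventions and notations}
We follow \cite{ADH,ZH} in writing $P_{+b}$, $P_{\times\fm}$, $P^\phi$ for the additive, multiplicative and compositional conjugates of $P\in K\{Y\}$, and $\Ri(P)$ for its Riccati transform. Its homogeneous and isobaric parts are $P_d$ and $P_{[w]}$. Differential polynomials are compared using the gaussian valuation. The letters $\fd,\fe,\fm,\fn$ denote nonzero elements of $K$, and a \emph{ball} is a set $b+\fm\cO$.

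Put $\Psi=\{v(g^\dagger):0\ne g\not\asymp1\}$. An element $f$ is \emph{active} if $vf\in\Psi$. Thus $g\succ1$ iff $g^\dagger$ is positive and active. We let $\phi$ range over positive active elements, and \emph{eventually} means for all $\phi\preceq\phi_0$, for some $\phi_0$. \emph{For small $\ell$} means for all $\ell$ with $C<\ell<\ell_0$, for some $\ell_0>C$. What holds eventually holds with $\phi=\ell^\dagger$ for small $\ell$.

The conjugate $K^\phi$ is $H$-closed, with small derivation $\delta=\phi^{-1}\partial$. We call $f\neq0$ \emph{flat} (for $\phi$) if $f^\dagger\prec\phi$. Coarsening by the flat elements gives the relation $\prec^\flat_\phi$, or $\prec^\flat$ for short. Thus $f\prec^\flat 1$ iff $f=0$, or $f\prec1$ and $f^\dagger\succeq\phi$. For example, $1/\ell\prec^\flat1$ when $\ell>C$ and $\phi=\ell^\dagger$. We use the following estimates in $K^\phi$; see \cite[Section~1]{ZH} and \cite[Sections~6.1,~11.1]{ADH}.
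\begin{enumerate}[(D1)]
\item If $f\prec1$, then $\delta^nf\preceq|f|^q$ for all rational $0<q<1$, and $f\prec^\flat1$ iff $\delta f\prec^\flat1$. If $f$ is flat, then $\delta^nf\preceq^\flat1$.
\item If $\phi_1\preceq\phi$, then $\phi_1/\phi$ is flat, $P^{\phi_1}\preceq P^\phi$, and $P^{\phi_1}\asymp^\flat_\phi P^\phi$.
\item If $L\ne0$ is homogeneous of degree $1$ and $0\ne g\prec1$, then $v(L_{\times g})=vL+vg+o(vg)$.
\end{enumerate}

\subsection{Newton polynomials}
Let $P\ne0$. The following facts are known.
\begin{enumerate}[(N1)]
\item There are $N_P=A(Y)(Y')^w$ with $0\ne A\in C[Y]$, and $\fd$ and $\epsilon\prec1$ in $K$, such that eventually
\[P^\phi=\fd\phi^w(N_P+R),\qquad R\preceq\epsilon.\]
The \emph{Newton polynomial} $N_P$ is unique up to a constant factor, and $\ndeg P:=\deg N_P$. If for a single $\phi$ we have $P^\phi=\fd(N+R)$ with $0\neq N\in C[Y](Y')^{\N}$ and $R\prec^\flat_\phi1$, then $N_P=N$. (Combine \cite[Section~13.3]{ADH} or \cite[Theorem~3.1]{ZH} with (D2).)
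\item If $P,Q\ne0$ are homogeneous and $\deg P>\deg Q$, then they have an \emph{eventual equalizer} $\fe$: for each $\fm$, eventually $P^\phi_{\times\fm}$ is $\prec$, $\asymp$ or $\succ Q^\phi_{\times\fm}$ according as $\fm$ is $\prec$, $\asymp$ or $\succ\fe$ \cite[Theorem~13.0.3, Section~6.1]{ADH}.
\item If $\ndeg P=1$, then $P$ has a zero in $\cO$. (This is newtonianity.)
\item If $P$ takes both signs on an interval, then it has a zero there \cite{IVP}.
\item If a chain of balls has empty intersection, then $P$ has Newton degree $0$ on one of them. This holds in $K[\ii]$ too \cite[11.4.8, 14.0.2, 14.5.7]{ADH}.
\end{enumerate}
Here the Newton degree of $P$ \emph{on} $b+\fm\cO$ is $\ndeg P_{+b,\times\fm}$. It depends only on the ball, and does not increase when the ball shrinks. If it is $0$, then $P(z)\sim P(b)$ on the ball. By (N1) we have $N_{PQ}=N_PN_Q$, and $P(1)=0$ implies $N_P(1)=0$.

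Suppose $P$ is not homogeneous, and let $P_\mu$ be its nonzero homogeneous part of least degree. Take $\fm$ to be $\preceq$-least among the eventual equalizers of $P_\mu$ with the other nonzero $P_d$. We call $\fm$ a \emph{critical radius} of $P$. Then $\ndeg P_{\times\fn}=\mu$ iff $\fn\prec\fm$. Moreover, $N_{P_{\times\fm}}$ is not homogeneous and has a nonzero part of degree $\mu$. In particular, it lies in $C[Y]$ if $\mu=0$.

\begin{lemma}\label{complex}
If $\ndeg P\ge1$, then $P$ has a zero in $\cO[\ii]$.
\end{lemma}
\begin{proof}
Suppose not. Work in $K[\ii]$, where (N1) and (N2) also hold, and consider the balls in $\cO[\ii]$ on which $P$ has positive Newton degree. For $z\in\cO[\ii]$, the least such ball containing $z$ has as its radius a critical radius $\fm$ of $P_{+z}$. So by (N5) and Zorn there is a minimal such ball, say $z+\fm\cO[\ii]$. But if $c\in C[\ii]$ is a root of the Newton polynomial of $P_{+z,\times\fm}$, then the critical radius of $P_{+(z+c\fm)}$ is $\prec\fm$, a contradiction.
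\end{proof}

\subsection{Terms and constructions}
The \emph{size} of a differential polynomial over $\Z$ is the maximum of its number of indeterminates, its order, its degree, and the absolute values of its coefficients. Fix a tuple $a$ of parameters in $K$ and a bound $\nu$ on the length and size of the input. \emph{Bounded} means bounded by an elementary function of $\nu$. This function may vary from one occurrence to the next, but it never depends on $K$ or on elements of $K$. A \emph{term} in a tuple $z$ is a value $G(a,z)/H(a,z)$, where $G$, $H$ are differential polynomials over $\Z$ of bounded size and $H(a,z)\ne0$. All differential polynomials with terms as coefficients are understood to have bounded order and degree.

We freely use that resultants, subresultants and quantifier elimination for real closed fields are computable in elementary time \cite{BPR}. We refer to the last of these as Tarski's algorithm.

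\begin{lemma}\label{elim}
For $j=1,2$ let $y_j\in K[\ii]$ be a zero of a nonzero $P_j$ of order $\le r_j$ whose coefficients are terms in $z$. Then each term $u$ in $z,y_1,y_2$ is a zero of a nonzero differential polynomial of order $\le r_1+r_2$ whose coefficients are terms in $z$.
\end{lemma}
\begin{proof}
Replacing $P_j$ by its separant as often as needed, we arrange that $P_j$ has order $r_j$ and that its separant does not vanish at $y_j$. Put $n=r_1+r_2$. Then $u,\dots,u^{(n)}$ are given by fractions $A_0/B,\dots,A_n/B$, where the $A_k$ and $B$ are polynomials of bounded degree $q$ in the $y_j,\dots,y_j^{(r_j)}$, with terms in $z$ as coefficients. There are at least $D^{n+1}/(n+1)!$ monomials of degree $D$ in $A_0,\dots,A_n,B$. Modulo $P_1,P_2$ they lie in a space of dimension at most $\deg P_1\deg P_2\,(qD+1)^n$. So for a bounded $D$ they are linearly dependent modulo $P_1,P_2$. By Cramer's rule the coefficients of the relation can be taken to be terms.
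\end{proof}

\noindent
A \emph{construction} is a sequence of moves, each producing an element of $K$. Terms now refer to the elements produced earlier. There are three kinds of moves.
\begin{enumerate}
\item[(Z)] We choose a zero of a nonzero differential polynomial whose coefficients are terms. The order of this polynomial is the \emph{order} of the move.
\item[(X)] We choose $h$ with $h'=fh$, where $f$ is a term. (Taking $f=0$, we may choose any constant.)
\item[(E)] We choose $\ell_0>C$, and are handed an arbitrary $\ell$ with $C<\ell<\ell_0$.
\end{enumerate}
We \emph{can construct} an element with a given property if we have a strategy after which some term has that property. Unless stated otherwise, the number of moves is at most an absolute constant. Our choices may depend on anything in $K$, such as a solution we wish to approximate. Only the form of the moves is restricted.

The following lemma is our only use of the main result of \cite{ZH}.

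\begin{lemma}\label{equal}
Let $G\ne0$ have bounded order and degree, and suppose that $N_{G_{\times\fn}}$ is not homogeneous. Then for small $\ell$ there are $k$ with $1\le k\le\deg G$, and a term $H$ in $\ell$ and the coefficients of $G$, such that $\fn^k\asymp H$. If the coefficients of $G$ are terms, then we can construct an element $\sim\fn$, using moves \textup{(Z)} of order $0$ only.
\end{lemma}
\begin{proof}
For small $\ell$ and $\phi=\ell^\dagger$ there are $d>e$ with $(G_d)^\phi_{\times\fn}\asymp(G_e)^\phi_{\times\fn}\ne0$. By \cite[Theorem~2.1]{ZH} in $K^\phi$, we have $\fn^{d-e}\asymp H$, where $H$ is the value at the coefficients of $G_d^\phi,G_e^\phi$ of one of finitely many differential rational functions over~$\mathbb Q$. The proof there obtains these by composing at most $2W+1$ explicit differential rational functions, where $W$ bounds the weights. So their size is bounded. For the last claim, make a move (E), take $|H|^{1/(d-e)}$, and multiply by a constant.
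\end{proof}

\section{Small Infinite Elements}\label{sec:small}

\noindent
\emph{In this section $\theta$ is a quantifier-free $\cL$-formula.} We write $\E\ell\,\psi$ for the formula saying that $\psi$ holds for small $\ell$. An \emph{$\E$-formula} is a formula $\E\ell\,\theta$. We clear denominators in $\theta$ without comment.

\begin{prop}\label{closure}
The following can be converted into equivalent $\E$-formulas in elementary time: the formula $f\preceq g$, boolean combinations of $\E$-formulas, and formulas $\E\ell_1\,\E\ell_2\,\theta$.
\end{prop}

\noindent
The proof needs two lemmas.

\begin{lemma}\label{values}
Let $0\ne g\in K\langle Y\rangle$. For small $\ell$, the element $g(\ell)$ is defined and has a fixed nonzero sign, and one of $g(\ell)\asymp1$, $g(\ell)\succeq\ell$, $g(\ell)\preceq1/\ell$ holds.
\end{lemma}
\begin{proof}
With $\phi=\ell^\dagger$ we have $\delta^n\ell=\ell$ for all $n$. So by (N1) there are $p\in K^\times$ and $k,m\in\Z$ with $g(\ell)\sim p\phi^k\ell^m$ for small $\ell$. If $k=0$ and $p\asymp1$, we are done. Otherwise $p\phi^k$ eventually dominates a fixed infinite element or is dominated by a fixed infinitesimal, because $\Psi$ has no largest element and $\Gamma\setminus\Psi$ has no least element. For small $\ell$ this outweighs every fixed power of $\ell$.
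\end{proof}

\noindent
We call the sign of $P(\ell)$ for small $\ell$ the \emph{eventual sign} of $P$. Say that $\phi$ \emph{grounds} $P\ne0$ if $\delta(p/q)\prec^\flat_\phi1$ for all coefficients $p,q$ of $P^\phi$ with $q\asymp P^\phi$. By (D1) we then have $P^\phi=q(D+R)$ with $0\ne D\in C\{Y\}$ and $R\prec^\flat_\phi1$.

\begin{lemma}\label{ground}
From $\nu$ one can compute, in elementary time, integer linear forms $\mu_1,\mu_2,\dots,\mu_m$ in the coefficients of a differential polynomial of order and degree $\le\nu$, with the following property. If $\phi$ grounds such a $P$, then $\mu_j(P^\phi)\asymp P^\phi$ for some $j$, and for the least such $j$ the sign of $\mu_j(P^\phi)$ is the eventual sign of $P$.
\end{lemma}
\begin{proof}
Let $0\ne D\in\R\{Y\}$ have order and degree $\le\nu$. Put $n=\nu^2+2$, and let $\ell_n\in\T$ be the $n$th iterated logarithm of $x$. By \cite[Proposition~A.3]{ZH}, the conjugate of $D$ by $\gamma=\ell_n'$ has the form $\fd(A(Y)(Y')^w+R)$, with $A\in\R[Y]$ monic and $R\prec^\flat_\gamma1$. Every $\ell$ with $\R<\ell\le\ell_n$ is flat for $\gamma$, so $D(\ell)\sim\fd\,\ell^{\deg A}(\ell'/\gamma)^w$. Hence $D(\ell)$ has the sign of $D(\ell_n)$, and by (D2) it is flat for $1$.

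Now $D(\ell_n)$ is a Laurent polynomial in $\ell_0=x,\ell_1,\dots,\ell_n$. Let $\mu_1(D),\mu_2(D),\dots$ be its coefficients, listed by decreasing size of the monomials. Then for small $\ell$, $D(\ell)$ is flat and has the sign of the first nonzero $\mu_j(D)$. This is a first-order statement about $\T$, so it holds in $K^\phi$. Finally, if $P^\phi=q(D+R)$ as above, then $R(\ell)\prec^\flat_\phi1$ for small $\ell$, and so $P(\ell)\sim qD(\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{closure}]
We have $f\preceq g$ iff $\E\ell\,(f^2\le\ell g^2)$. By Lemma~\ref{values}, $\E$ commutes with boolean combinations of quantifier-free $\cL$-formulas.

Consider a polynomial $P(a,\ell_1,Y)$ occurring in $\theta$, with $Y$ in place of $\ell_2$. For small $\ell_1$, Lemma~\ref{values} shows that every infinitesimal term in $\ell_1$ is $\preceq1/\ell_1$. Hence $\phi=\ell_1^\dagger$ grounds $P$, unless $P=0$. By Lemma~\ref{ground}, the eventual sign of $P$ is determined by the signs of terms $f$ in $\ell_1$ and by conditions $f\preceq1$. By Lemma~\ref{values} again, $f\preceq1$ iff $f^2<\ell_1$, for small $\ell_1$.
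\end{proof}

\noindent
An \emph{equational formula of order $r$} is a formula
\begin{equation}\label{eqf}
\exists y\,\big(P(a,Y)\ne0\wedge P(a,y)=0\wedge\psi(a,y)\big),
\end{equation}
where $P$ has integer coefficients and order $\le r$ in $Y$, and $\psi$ is an $\E$-formula. Here $P(a,Y)\neq0$ says that some coefficient is nonzero.

\begin{lemma}\label{commute}
If $0\ne P\in K\{Y\}$, then
\[\exists y\,\big(P(y)=0\wedge\E\ell\,\theta(a,y,\ell)\big)\iff\E\ell\,\exists y\,\big(P(y)=0\wedge\theta(a,y,\ell)\big).\]
\end{lemma}
\begin{proof}
The forward direction is clear. Assume the right side. Take an elementary extension $K^*$, with constant field $C^*$, and $\ell\in K^*$ with $C^*<\ell<K^{>C}$. There is $y\in K^*$ with $P(y)=0$ and $\theta(a,y,\ell)$. By Lemma~\ref{values}, every $t$ with $C^*<t\le\ell$ is differentially transcendental over $K$, hence over $K\langle y\rangle$. By (N4), each differential polynomial over $K\langle y\rangle$ has constant sign on the set of these $t$. So the left side holds in $K^*$, hence in $K$.
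\end{proof}

\noindent
By this lemma and Proposition~\ref{closure}, we may always assume that $\psi$ in \eqref{eqf} is a quantifier-free $\cL$-formula.

\begin{lemma}\label{base}
A formula \eqref{eqf} can be converted into an $\E$-formula in elementary time if $r=0$, or if $P=gY'-fY$ and $\psi$ includes the condition $g\ne0$.
\end{lemma}
\begin{proof}
If $r=0$, then $y$ is a simple root of $P$ or of one of its derivatives in $Y$. The derivatives of $y$ are then rational functions of $y$, and Tarski's algorithm applies.

In the second case we may assume $g=1$. Substituting $y'=fy$ turns $\psi$ into a sign condition on ordinary polynomials in $y$. By symmetry consider only $y>0$. There this condition defines a finite union of points and open intervals $(t_1,t_2)$, whose endpoints are $0$, $\infty$, or roots of these polynomials. The roots can be quantified over by the case $r=0$. So it suffices to express that $(t_1,t_2)$ contains a solution of $y'=fy$.

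Take $h>0$ with $h^\dagger=f$ and put $\tau_j=t_j/h$. We ask whether $(\tau_1,\tau_2)$ contains a constant. This holds iff
\[
(t_1=0\text{ or }\tau_1\preceq1),\quad(t_2=\infty\text{ or }\tau_2\succeq1),\quad\text{and}\quad(t_1\sim t_2\Rightarrow\tau_1^\dagger>0>\tau_2^\dagger).
\]
Now $\tau_j^\dagger=t_j^\dagger-f$ does not involve $h$, and $\tau\preceq1$ iff $\E\ell\,(\tau^\dagger<\ell^\dagger)$.
\end{proof}

\begin{remark}\label{game}
There are only boundedly many terms. So the statement that we can construct elements satisfying a given $\E$-formula is expressed by a formula of bounded length, with one nested quantifier for each move. (We may fix the pattern of the moves by inserting idle ones.) A move (E) gives a quantifier $\E$, which Proposition~\ref{closure} eliminates. A move (X) gives a disjunction of formulas covered by Lemma~\ref{base}. A move (Z) of order $\le r$ gives a disjunction of equational formulas of order $r$.
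\end{remark}

\section{Lowering the Order}\label{sec:order}

\noindent
\emph{In this section all moves \textup{(Z)} have order less than $r$.} We write $g^{[n]}$ for the $n$th iterate of a function $g$.

\begin{thm}\label{order}
There are an elementary function $g$, a number $c\in\N$, and an algorithm which converts each equational formula of order $r$ and length $\nu$ into an equivalent $\E$-formula in at most $g^{[c^r]}(\nu)$ steps.
\end{thm}

\noindent
The case $r=0$ is in Lemma~\ref{base}, so let $r\ge1$.

\subsection{Reduction to a branch}\label{branch}
We distinguish boundedly many cases, according to which terms in $a$ vanish. We also set aside all $y$ that satisfy one of boundedly many nontrivial equations of order $<r$, since these give equational formulas of order $r-1$.

Using subresultants, we may then assume that $P$ has order $r$ and is squarefree in $Y^{(r)}$. Put
\[S=\partial P/\partial Y^{(r)},\qquad\Delta=\Res_{Y^{(r)}}(P,S)\ne0.\]
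If $P(y)=0\ne\Delta(y)$, then all derivatives of $y$ are rational functions of $y,\dots,y^{(r)}$. Also $y^{(r)}$ is the $k$th real root of $P(y,\dots,y^{(r-1)},T)$ for some $k$. For each $k$, Tarski's algorithm turns the existence of this root, together with $\psi$, into a sign condition on polynomials of order $<r$. We are thus reduced to formulas $\exists y\,\beta(y)$, where $\beta(y)$ is
\[
(y,\dots,y^{(r-1)})\in U\quad\wedge\quad y^{(r)}=F(y,\dots,y^{(r-1)}).
\]
Here $U\subseteq K^r$ is defined by $Q_1>0,\dots,Q_m>0$, where the $Q_j\neq0$ have order $<r$ and terms as coefficients, and $Q_1=\pm\Delta$. The function $F$ is the $k$th real root of $P$, and it is defined and smooth on $U$.

\subsection{Certificates}
Given $b$, $\fm$, $\phi$, let $J$ be the affine bijection of $K^{r+1}$ such that $G\circ J=G^\phi_{+b,\times\fm}$ for all $G$ of order $\le r$. It sends $(z,\delta z,\dots,\delta^rz)$ to $(y,y',\dots,y^{(r)})$, where $y=b+\fm z$. On $J^{-1}(U\times K)$ we have the function
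\[\Phi=\Phi_{b,\fm,\phi}:=(Y^{(r)}-F)\circ J.\]
Its values are roots of the polynomial $\widehat P(Z,T)$ obtained by composing
\[P(Y,\dots,Y^{(r-1)},Y^{(r)}-T)\]
with $J$. We write $\partial_0,\dots,\partial_r$ for the partial derivatives on $K^{r+1}$.

\begin{definition}
Let $\ell>C$ and $\phi=\ell^\dagger$. The triple $(b,\fm,\ell)$ is a \emph{certificate} if $\Phi$ is defined on $[-1,1]^{r+1}$ and, with $M=\max_i|\partial_i\Phi(0)|$,
\[
|\Phi(0)|\le M/\ell,\qquad|\partial_i\partial_j\Phi|\le M\ \text{ on $[-1,1]^{r+1}$, for all $i,j$.}
\]
\end{definition}

\noindent
Note that $M>0$, since $\partial_r\Phi=\fm\phi^r$. For $\ell>C$, Tarski's algorithm expresses this condition by a quantifier-free $\cL$-formula of bounded length in $a,b,\fm,\ell$.

\begin{prop}\label{sound}
If there is a certificate, then $\exists y\,\beta(y)$.
\end{prop}
\begin{proof}
Work in $K^\phi$. For $z\prec1$ put $f(z)=\Phi(z,\delta z,\dots,\delta^rz)/M$, and let $L_z$ be the differential of $\Phi/M$ at that point, viewed as a differential polynomial of degree $1$. The bound on the second derivatives gives $L_z\asymp1$. By (D1) and Taylor's formula, if $0<\epsilon\prec1$ and $u\preceq\epsilon^{3/4}$, then
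\begin{equation}\label{taylor}
f(z+u)-f(z)\preceq\epsilon^{2/3},\qquad f(z+u)-f(z)-L_z(u)\preceq\epsilon^{4/3}.
\end{equation}
It suffices to find a zero of $f$, so suppose there is none.

Let $\epsilon=|f(z)|\prec^\flat1$ and $g=\epsilon^{3/4}$. By (D3) we have $f(z)\prec^\flat(L_z)_{\times g}$. So $f(z)+(L_z)_{\times g}$ has Newton degree $1$, by (D2). Then (N3) gives $u\preceq g$ with $L_z(u)=-f(z)$, and \eqref{taylor} gives $f(z+u)\preceq\epsilon^{4/3}$.

Take a maximal well-indexed sequence $(z_\rho)$ such that $z_0=0$ and, with $\epsilon_\rho=|f(z_\rho)|$,
\[z_\sigma-z_\rho\preceq\epsilon_\rho^{3/4},\qquad\epsilon_\sigma\preceq\epsilon_\rho^{4/3}\qquad(\rho<\sigma).\]
As $\epsilon_0\preceq1/\ell\prec^\flat1$, the previous paragraph shows that it has no last term. The balls $B_\rho=z_\rho+\epsilon_\rho^{3/4}\cO$ form a chain. A point $z$ in all of them would satisfy $f(z)\preceq\epsilon_{\rho+3}^{2/3}\preceq\epsilon_\rho^{4/3}$ for all $\rho$, by \eqref{taylor}, and so would extend the sequence. Hence their intersection is empty.

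By (N5), on some $B_\rho$ each nonzero coefficient of $\widehat P(z,\dots,\delta^rz,T)$, as a polynomial in $T$, has constant valuation. As $Mf(z)$ is a root of this polynomial, $vf(z)$ takes only finitely many values on $B_\rho$. But $v\epsilon_\sigma$ is strictly increasing in $\sigma$.
\end{proof}

\subsection{Approximating a solution}
\emph{From now on we fix $y$ with $\beta(y)$.} We look for a certificate near $y$. For $Q\in K\{Y\}$ put
\[\partial_\fm Q=\sum_i\fm^{(i)}\,\partial Q/\partial Y^{(i)}.\]
Then $(\partial_\fm Q)^\phi_{+z,\times\fm}$ is the partial derivative of $Q^\phi_{+z,\times\fm}$ with respect to $Y$.

\begin{lemma}\label{center}
Let $Q\neq0$ have order $<r$, let $\fm$ and the coefficients of $Q$ be terms, and let $z\in K$. Suppose the Newton polynomial $A$ of $Q_{+z,\times\fm}$ lies in $C[Y]$ and has degree $d\ge1$. Then we can construct an element of $z+\fm\cO$.
\end{lemma}
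\begin{proof}
By (N1), the Newton polynomial of $(\partial_\fm^{d-1}Q)_{+z,\times\fm}$ is the $(d-1)$st derivative of $A$, which has degree $1$. By (N3), $\partial_\fm^{d-1}Q$ has a zero in $z+\fm\cO$.
\end{proof}

\noindent
The next lemma is where the order drops.

\begin{lemma}\label{leading}
Let $u\ne0$ be a term in $y$ and the elements produced so far. Then we can construct an element $\sim u$.
\end{lemma}
\begin{proof}
By Lemma~\ref{elim}, $u$ is a zero of a nonzero $G$ of order $\le r$ whose coefficients are terms not involving $y$. Let $N$ be the Newton polynomial of $G_{\times u}$. If $N$ is not homogeneous, apply Lemma~\ref{equal}.

Otherwise $N=Y^{d-w}(Y')^w$, and $w\ge1$ because $N(1)=0$. The polynomial $Q=\Ri(G_d)$ has order $<r$. Make a move (E), and put $\phi=\ell^\dagger$ and $\fm=\phi/\ell$. In $K^\phi$ we have
\[
\Ri\big((G_d)^\phi_{\times u}\big)=u^d\,Q^\phi_{+u^\dagger,\times\phi},\qquad\Ri(N)=Y^w.
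\]
So by (N1), $Q^\phi_{+u^\dagger,\times\phi}$ is a scalar multiple of $Y^w+R$, where $R\preceq\epsilon$ and $\epsilon\prec1$ does not depend on $\ell$. Since $\delta^n(1/\ell)=\pm1/\ell$, it follows that $Q^\phi_{+u^\dagger,\times\fm}$ is a scalar multiple of $Y^w+R_1$, where $R_1\preceq\ell^w\epsilon\preceq1/\ell$ for small $\ell$. Thus $Q_{+u^\dagger,\times\fm}$ has Newton polynomial $Y^w$.

By Lemma~\ref{center} we can construct $t$ with $t-u^\dagger\preceq\fm$. As $\fm=-(1/\ell)'$ is not active, every $h$ with $h^\dagger=t$ satisfies $h\asymp u$. A move (X) gives such an $h$ with $h\sim u$.
\end{proof}

\noindent
Combining this with the first part of Lemma~\ref{equal}, and taking a root, we obtain:

\begin{cor}\label{radius}
Suppose $G$ is not homogeneous, and its coefficients are terms in $y$ and the elements produced so far. Then we can construct a critical radius of $G$.
\end{cor}

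\begin{lemma}\label{escape}
Let $Q\ne0$ have order $<r$ and terms as coefficients. Then we can construct $b$ such that $b=y$, or $Q$ has Newton degree $0$ on $y+(b-y)\cO$.
\end{lemma}
\begin{proof}
If $Q(y)=0$, then a move (Z) produces $y$. If $Q\in K$, take $b=0$. Otherwise, construct a critical radius $\fm$ of $Q_{+y}$. Lemma~\ref{center} gives $b_0$ with $y-b_0\preceq\fm$. If $b_0\neq y$, then Lemma~\ref{leading} gives $e\sim y-b_0$. Then $b=b_0+e$ satisfies $b-y\prec\fm$.
\end{proof}

\subsection{Finding a certificate}
The function $F$ is not a polynomial, so we first compare it with a Taylor polynomial. Let $d$ be the total degree of $P$. Let $\Pi\in K\{Y\}$ be the Taylor polynomial of degree $d$ of $Y^{(r)}-F$ at $(y,\dots,y^{(r)})$, written in the displacement from that point. Its coefficients are terms in $y$, by implicit differentiation. Moreover $\Pi_0=0$ and $\Pi_1\ne0$. The Taylor polynomial of degree $d$ of $\Phi_{y,\fm,\phi}$ at $0$ is $\Pi^\phi_{\times\fm}$.

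Call $\fm$ \emph{good} if $Q_1\cdots Q_m$ has Newton degree $0$ on $y+\fm\cO$. Call it \emph{very good} if in addition $\ndeg\Pi_{\times\fm}=1$. Both properties are inherited by all $\fn\preceq\fm$.

\begin{lemma}\label{tail}
Let $\fm$ be good. Then eventually $\Phi=\Phi_{y,\fm,\phi}$ is defined on $[-2,2]^{r+1}$, and on this box $\Phi-\Pi^\phi_{\times\fm}$ and its partial derivatives of order $\le2$ are $\prec\Pi^\phi_{\times\fm}$.
\end{lemma}
\begin{proof}
We first work over $\R$. Let $\rho\ge32$. Let $\widehat P(Z,T)$ be a real polynomial of degree $\le d$ whose leading coefficient and discriminant in $T$ have no zero on the complex polydisc of radius $\rho$. Let $\Phi$ be a continuous real root of $\widehat P$ on $[-2,2]^{r+1}$. Then $\Phi$ extends holomorphically to the polydisc. Let $\Phi_j$ be its homogeneous Taylor parts, and let $B$ be the largest absolute value of a coefficient of $\Phi_{\le d}$. Below, $c_1,c_2,c_3\in\N$ depend only on $r$ and $d$.

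For $p\in\mathbb C^{r+1}$ of maximum norm $1$, the function $t\mapsto\Phi(tp)$ on $|t|<\rho$ satisfies a nonzero polynomial equation of degree $\le d$. So it is constant or takes each value at most $d$ times. Cartwright's theorem \cite[Theorem~2.3]{Hayman} says that a $d$-valent function $\sum a_jt^j$ on the unit disc is bounded on $|t|\le\frac12$ by $\max_{j\le d}|a_j|$ times a constant depending only on $d$. Hence $|\Phi(tp)|\le c_1\rho^dB$ for $|t|\le\rho/2$. By Cauchy's inequalities,
\[|\Phi_j(p)|\le c_1\rho^d(2/\rho)^jB\qquad\text{for all $j$.}\]
Summing over $j>d$ gives $|\Phi-\Phi_{\le d}|\le c_2B/\rho$ on the polydisc of radius $4$. Therefore $\Phi-\Phi_{\le d}$ and its partial derivatives of order $\le2$ are bounded by $c_3B/\rho$ on $[-2,2]^{r+1}$. This is a first-order statement, so it holds in every real closed field.

Now return to $K$. Since $\fm$ is good, eventually $Q_j\circ J\sim Q_j(y)$ on $\cO[\ii]^{r+1}$ for all $j$. So $\Phi$ is defined on $\cO^{r+1}$, and $\Delta\circ J$ has no zero on $\cO[\ii]^{r+1}$. The estimate therefore applies for every constant $\rho\ge32$, and the lemma follows.
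\end{proof}

\begin{prop}\label{complete}
We can construct $y$ or a certificate.
\end{prop}
\begin{proof}
We stop whenever $y$ itself has been constructed. By Lemma~\ref{escape} we can construct $b_0$ such that $b_0-y$ is good.

\emph{Step 1: we can construct $b_1$ such that $b_1-y$ is very good.} Suppose $b_0-y$ is not very good. Then $\Pi$ has a critical radius $\fn\preceq b_0-y$, which we construct by Corollary~\ref{radius}. This $\fn$ is good, and every $\fm\prec\fn$ is very good. The Newton polynomial $N=A(Y)(Y')^w$ of $\Pi_{\times\fn}$ has a nonzero linear part and degree $\ge2$. So either $w=0$ and $\deg A\ge2$, or $w=1$ and $\deg A\ge1$. In both cases $\partial N/\partial Y$ is not constant.

Put $\Phi=\Phi_{y,\fn,\phi}$. By Lemma~\ref{tail} and (N1), eventually $\partial_0\Phi$ takes values in infinitely many $\sim$-classes on $[-1,1]^{r+1}$. On the other hand, $\partial_0\Phi$ is the value of $\partial_\fn P/S$ on the graph of $F$, composed with $J$. So it is a root of $\sum_j(G_j\circ J)T^j$, where
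\[
\sum_jG_jT^j=\Res_{Y^{(r)}}\big(P,\ ST-\partial_\fn P\big)\ne0.
\]
The $G_j$ have order $<r$, and their coefficients are terms not involving $y$. Let $G$ be the product of the nonzero $G_j$. Suppose $G$ had Newton degree $0$ on $y+\fn\cO$. Then eventually $G_j\circ J\sim G_j(y)$ on the box, for each nonzero $G_j$. But the $\sim$-classes of the coefficients of a nonzero polynomial leave only finitely many possibilities for the $\sim$-classes of its nonzero roots. This contradiction shows that $G$ has positive Newton degree on $y+\fn\cO$. Lemma~\ref{escape}, applied to $G$, now gives $b_1$ with $b_1-y\prec\fn$.

\emph{Step 2.} By Lemma~\ref{leading}, construct $\fm\sim y-b_1$, and put $b=b_1+\fm$. Then $\fm$ is very good and $u:=(b-y)/\fm\prec1$. Make a move (E), and put $\phi=\ell^\dagger$. We have
\[\Phi_{b,\fm,\phi}(p)=\Phi_{y,\fm,\phi}(p+p_0),\qquad p_0=(u,\delta u,\dots,\delta^ru),\]
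and the entries of $p_0$ are $\preceq|u|^{1/2}$, by (D1). For small $\ell$, the linear part of $\Pi^\phi_{\times\fm}$ strictly dominates its other parts. So Lemma~\ref{tail} gives, for $\Phi=\Phi_{b,\fm,\phi}$,
\[
M\asymp\Pi^\phi_{\times\fm},\qquad\Phi(0)\preceq M|u|^{1/2},\qquad\partial_i\partial_j\Phi\prec M\ \text{ on }[-1,1]^{r+1}.
\]
As $u$ does not depend on $\ell$, the triple $(b,\fm,\ell)$ is a certificate for small $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
By Propositions~\ref{sound} and~\ref{complete}, $\exists y\,\beta(y)$ holds iff we can construct an element satisfying $\beta$ or a certificate. The number of moves is at most an absolute constant, and all moves (Z) have order $<r$. By Remark~\ref{game}, this is expressed by a formula with a fixed number of nested quantifiers, which we eliminate from the inside out.

Let $T_r(\nu)$ be an increasing bound on the running time for order $r$. Eliminating one of these quantifiers takes elementarily many calls for order $r-1$, on inputs of elementary length. So do the cases set aside in Subsection~\ref{branch}. Hence there are an increasing elementary $g\ge T_0$ and a number $n$, both independent of $r$, such that we may take
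\[T_r=(g\circ T_{r-1}\circ g)^{[n]}.\]
By induction, $T_r\le g^{[c^r]}$ with $c=3n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixedorder}]
Treat $x$ as a parameter, and apply Proposition~\ref{closure} and Theorem~\ref{order}. The solutions of $z'=1$ in $\T$ are the $x+c$ with $c\in\R$, and these are conjugate under automorphisms of $\T$. So we may bind $x$ by the quantifier $\exists x\,(x'=1\wedge\cdots)$, and apply Theorem~\ref{order} once more. This gives a sentence $\E\ell\,\theta(\ell)$. In $\T$, the element $\phi=1$ grounds every nonzero polynomial in $\Z\{Y\}$, so Lemma~\ref{ground} decides this sentence.
\end{proof}

\section{Inequalities}\label{sec:ineq}

\noindent
\emph{In this section the moves \textup{(Z)} may have any order.} We now remove the assumption that the quantified variable satisfies an equation.

\begin{thm}\label{eventualform}
There is a primitive recursive map which assigns to each $\cL_{\Lambda\Omega}$-formula an equivalent $\E$-formula.
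\end{thm}

\begin{lemma}\label{witness}
Suppose the system $Q_1(y)>0,\dots,Q_m(y)>0$ has a solution in $K$, where the $Q_i$ have order $\le r$ and terms as coefficients. Then we can construct a solution in $O(r+1)$ moves, if the sizes of terms are allowed to be bounded by a primitive recursive function of $\nu$.
\end{lemma}
\begin{proof}
Let $y$ be a solution and $Q=Q_1\cdots Q_m$. We may assume $Q\notin K$. If $r=0$, then $0$, or a root of $Q$ plus or minus $1$, or the mean of two roots, is a solution. Let $r\ge1$. We reduce to order $r-1$ using a fixed number of moves and terms of bounded size, which proves the lemma.

Let $\fm$ be a critical radius of $Q_{+y}$. Every $z$ with $z-y\prec\fm$ is a solution. By Lemma~\ref{complex}, $Q$ has a zero $\zeta\in y+\fm\cO[\ii]$. By Lemma~\ref{elim}, a move (Z) produces $b=(\zeta+\bar\zeta)/2$. Put $u=y-b\preceq\fm$. If $u\prec\fm$, then $b$ is a solution, so assume $u\asymp\fm$. Then the Newton polynomial of $Q_{+b,\times u}$ lies in $C[Y]$. If it is not homogeneous, Lemma~\ref{equal} gives $e\sim u$, and $b+e$ is a solution.

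In the remaining case each $(Q_i)_{+b,\times u}$ has a Newton polynomial of the form $Y^{d_i}$. Let $Q_{ij}$ be the homogeneous part of degree $j$ of $(Q_i)_{+b}$, and put $G_i=Q_{id_i}$. Consider the eventual equalizers of $G_i$ with the nonzero $Q_{ij}$, for all $i$ and $j\ne d_i$. Let $\fe^-$ be the $\preceq$-largest of those with $j<d_i$, and $\fe^+$ the $\preceq$-least of those with $j>d_i$. (If one of them does not exist, omit the conditions on it below.) Then $\fe^-\prec u\prec\fe^+$. Construct $\fe^-$ and $\fe^+$ by Lemma~\ref{equal}, make a move (E), and put $\phi=\ell^\dagger$.

For $h\ne0$, the coefficients of $h^{-d_i}(G_i)^\phi_{\times h}$ are differential polynomials in $t=h^\dagger$ of order $<r$. The coefficient of $Y^{d_i}$ is $R_i(t)$, where $R_i=\Ri(G_i)$. Consider the following conditions on $t$:
\begin{enumerate}[(i)]
\item $(\fe^-)^\dagger+\phi<t<(\fe^+)^\dagger-\phi$;
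\item for each $i$, $(\operatorname{sign}u)^{d_i}R_i(t)$ is positive and exceeds the absolute values of the other coefficients.
\end{enumerate}
They form a system of strict inequalities of order $<r$, and $u^\dagger$ is a solution for small $\ell$. By induction we construct a solution $t$. Then we choose $h$ with $h^\dagger=t$ and with the sign of $u$.

By (i), $\fe^-\prec h\prec\fe^+$. So by (N2), (D2) and (ii), for $j\ne d_i$ and eventually in $\phi_1$,
\[
Q_{ij}(h)\preceq(Q_{ij})^{\phi_1}_{\times h}\prec(G_i)^{\phi_1}_{\times h}\preceq(G_i)^\phi_{\times h}\asymp G_i(h).
\]
Hence $Q_i(b+h)\sim h^{d_i}R_i(t)>0$ for all $i$.
\end{proof}

\noindent
Lemma~\ref{commute} fails without the equation $P(y)=0$. The next lemma takes its place.

\begin{lemma}\label{commute2}
From a quantifier-free $\cL$-formula $\theta$ one can compute in elementary time a quantifier-free $\cL$-formula $\theta^*$ such that
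\[\exists y\,\E\ell\,\theta(a,y,\ell)\iff\exists c\,\big(c'=0\wedge\E\ell\,\exists y\,\theta^*(a,y,c,\ell)\big).\]
\end{lemma}
\begin{proof}
Write $\theta$ as a positive boolean combination of conditions $P(\ell)=0$ and $P(\ell)>0$, where the coefficients of $P$ depend on $a,y$. Replace $P(\ell)=0$ by the vanishing of all coefficients of $P$. Replace $P(\ell)>0$ by the following condition, with $\phi=\ell^\dagger$: for some $d$ and $w$,
\begin{itemize}
\item the coefficient $p$ of $Y^d(Y')^w$ in $P^\phi$ is positive;
\item the coefficients of $Y^i(Y')^w$ for $i<d$ have absolute value $\le cp$;
\item all other coefficients have absolute value $\le p/\ell$.
\end{itemize}
Suppose this holds for some $c\in C$ and some $\ell>C$. Then for small $\ell_1$ we have $P(\ell_1)\sim p\,\ell_1^d(\delta\ell_1)^w>0$, since $\ell_1$ and $\delta\ell_1$ are flat and $1/\ell\prec^\flat1$. Conversely, suppose the eventual sign of $P$ is positive. Then by (N1) the condition holds for every sufficiently large $c\in C$, for small $\ell$. These two facts give the equivalence.
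\end{proof}

\begin{proof}[Proof of Theorem~\ref{eventualform}]
Replace inversion, $\Lambda$ and $\Omega$ by their definitions. By Proposition~\ref{closure} it suffices to eliminate a quantifier $\exists y$ in front of an $\E$-formula. By Lemmas~\ref{commute2} and~\ref{base} and Proposition~\ref{closure}, it suffices to treat $\exists y\,\theta$ with $\theta$ a quantifier-free $\cL$-formula. Put $\theta$ in disjunctive form, and distinguish cases according to which of its polynomials vanish identically in $y$. A disjunct containing a nontrivial equation is covered by Theorem~\ref{order}. Any other disjunct is a system of strict inequalities. By Lemma~\ref{witness} it is solvable iff we can construct a solution, and we eliminate the resulting quantifiers by Remark~\ref{game} and Theorem~\ref{order}. All of this is primitive recursive, and so is its iteration over the quantifiers of a formula.
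\end{proof}

\begin{proof}[Proof of Corollary~\ref{decide}]
Convert a sentence into an $\E$-sentence, and decide the latter in $\T$ by Lemma~\ref{ground} with $\phi=1$. The statement about Hardy fields follows by \cite{Hardy}.
\end{proof}

\section{Eliminating the Quantifier $\E$}\label{sec:elimE}

\noindent
\emph{In this section, terms are terms in $a$ unless stated otherwise, and we keep track of their sizes.} By Theorem~\ref{eventualform} and Lemma~\ref{values}, Theorem~\ref{main} is a consequence of:

\begin{thm}\label{elimE}
Given a differential polynomial $P(X,Y)$ over $\Z$, one can primitive recursively compute a quantifier-free $\cL_{\Lambda\Omega}$-formula which holds of $a$ iff $P(a,Y)$ has positive eventual sign.
\end{thm}

\noindent
Put $\omega(z)=-2z'-z^2$, $\lambda_\phi=-\phi^\dagger$ and $\omega_\phi=\omega(\lambda_\phi)$. As in \cite[Section~1.2]{ZH}, let $d_\lambda(f)$ and $d_\omega(f)$ be the eventual values of $v(f-\lambda_\phi)$ and $v(f-\omega_\phi)$. Put $d(f)=\frac12d_\omega(f)$. Both $d_\lambda$ and $d$ take values in $\Psi$. Let $s$ be the map on $\Gamma$ with $s(v(g'))=v(g^\dagger)$ for $0\ne g\not\asymp1$. On $\Psi$ it is increasing, with $s(\beta)>\beta$. We use the following facts.
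\begin{enumerate}[(a)]
\item $d_\lambda(f)=d(\omega(f))$, and $d_\lambda(-f^\dagger/n)=s(vf/n)$ for $f\ne0$, $n\ge1$.
\item $v(f-g)\ge\min\{d_\lambda(f),d_\lambda(g)\}$, with equality if $d_\lambda(f)\ne d_\lambda(g)$. Likewise for $d_\omega$.
\item $v\phi\ge d_\lambda(f)$ iff $f-\lambda_\phi\succeq\phi$, and in that case $v(f-\lambda_\phi)=d_\lambda(f)$. Likewise for $d_\omega$, with $\omega_\phi$ and $\phi^2$ in place of $\lambda_\phi$ and $\phi$.
\item An element $g\ne0$ is active iff $\Lambda(-g^\dagger)$.
\item For each $f$ there is $\phi$ with $f=\lambda_\phi-\phi$ if $\Lambda(f)$, and $f=\lambda_\phi+\phi$ otherwise. It satisfies $v\phi=d_\lambda(f)$. There is also $\phi$ with $f=\omega_\phi-\phi^2$ if $\Omega(f)$, and $f=\omega_\phi+\phi^2$ otherwise. It satisfies $v\phi=d(f)$.
\end{enumerate}
Items (a)--(c) are in \cite[Lemmas~1.18,~1.19]{ZH}, and (d) is immediate from the definition of $\Lambda$. Item (e) expresses that $K$ is Schwarz closed \cite[Section~11.8]{ADH}. To put it in this form, note that if $t'=\phi_0$ and $\phi=t^\dagger$, then $\lambda_\phi=\lambda_{\phi_0}+\phi$ and $\omega_\phi=\omega_{\phi_0}+\phi^2$.

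By (a)--(d), with $q=f-g$, we have $d(f)<d(g)$ iff
\[q\ne0,\qquad\Lambda(-q^\dagger/2),\qquad\text{and}\qquad g-\omega(-q^\dagger/2)\prec q.\]
So the values of $d$ and $d_\lambda$ at terms can be compared by quantifier-free formulas.

Say that $\phi$ \emph{cleans} $P$ if $P^\phi=\sum_ip_iY^i(Y')^w+R$ for some $w$, with $p_i\in K$ and $R\prec^\flat_\phi P^\phi$. The eventual sign of $P$ is then the sign of $p_i$, for the largest $i$ with $p_i\asymp P^\phi$. The next lemma is a version of \cite[Proposition~3.2]{ZH} which asks only for lower bounds on the valuations of the conjugators. Its proof follows the one given there.

\begin{lemma}\label{clean}
Let $P\ne0$ have size-bounded order and degree and weight $\le W$, and put $M=(W+1)(W+5)$. Let $\phi_0,\dots,\phi_M$ be such that, for $j<M$, we have $v\phi_{j+1}\ge d(f)$ for all terms $f$ of a certain bounded size in $\phi_j$ and the coefficients of $P$. Then $\phi_M$ cleans $P$. If $P$ has order $\le2$, then $d$ may be replaced by $d_\lambda$.
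\end{lemma}
\begin{proof}
Put $P_j=P^{\phi_j}$. At step $j$ we work in $K^{\phi_j}$, with $\theta=\phi_{j+1}/\phi_j$. By \cite[Lemma~1.18(4)]{ZH}, the hypothesis gives $v\theta\ge d_\lambda(f)$, and in the general case also $v\theta\ge d(f)$, for the terms $f$ in the coefficients of $P_j$ used below. For such $f$ and $0\le n\le W$,
\begin{equation}\label{steep}
f\prec\theta^n\quad\Longrightarrow\quad f\prec^\flat_{\phi_{j+1}}\theta^n.
\end{equation}
Indeed, let $f\neq0$. For $n\ge1$, (c) gives $(f/\theta^n)^\dagger=n(f^\dagger/n+\lambda_\theta)\succeq\theta$. For $n=0$ we have $v\theta\ge s(v(f^\dagger))>v(f^\dagger)$.

Call a polynomial \emph{negligible at $j$} if it is $\prec^\flat_{\phi_j}P_j$. By (D2), its conjugate is then negligible at $j+1$. Let $w_j=\dwm P_j$ be the least weight of a dominant monomial of $P_j$. Since $v\theta\ge s(0)$, the part of $P_{j+1}$ of weight $>w_j$ is negligible at $j+1$, by \cite[Lemma~3.3]{ZH}. So $(w_j)$ is non-increasing, and it takes a constant value $w$ on $W+5$ consecutive indices. We renumber these as $0,1,\dots,W+4$.

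Let $j\ge1$, and write $A_i=(P_j)_{[i]}$. By \cite[Corollary~12.8.6]{ADH}, modulo polynomials negligible at $j$, the parts of $P_{j+1}$ of weights $w$, $w-1$, $w-2$ are
\begin{gather*}
\theta^wA_w,\qquad\theta^{w-1}(A_{w-1}+\lambda_\theta\nabla_1A_w),\\
\theta^{w-2}\big(A_{w-2}+\lambda_\theta\nabla_1A_{w-1}+(\omega_\theta\nabla_2+\tfrac12\lambda_\theta^2\nabla_1^2)A_w\big),
\end{gather*}
where $\nabla_1,\nabla_2$ are the derivations of \cite[Section~12.7]{ADH}. As $w_{j+1}=w$, all parts of weight $<w$ are $\prec\theta^wP_j\asymp P_{j+1}$.

Take $j=1$. If a coefficient $p$ of $\nabla_1A_w$ were $\asymp P_1$, then the corresponding coefficient $p_1$ of $A_{w-1}$ would satisfy $\lambda_\theta+p_1/p\prec\theta$, contradicting (c). So by \eqref{steep}, $\nabla_1A_w$ is negligible from index $2$ on. At $j=2$ we then get $A_{w-1}\prec\theta P_2$, so by \eqref{steep} the part of weight $w-1$ is negligible from index $3$ on. At $j=3$, the first argument with $\omega_\theta$ and $\theta^2$ shows that $\nabla_2A_w$ is negligible from index $4$ on. This is the only use of $d$, and it is not needed in order $\le2$, where $\nabla_2A_w=0$.

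By \cite[Lemma~1.10]{ZH}, we now have $P_4\in K[Y](Y')^w+(P_4)_{[\le w-2]}$ modulo a negligible polynomial. Suppose that $P_j\in K[Y](Y')^w+(P_j)_{[\le i]}$ modulo a negligible polynomial, with $i<w$. Then $A_i\prec\theta^{w-i}P_j$. By \eqref{steep}, the same statement holds for $j+1$ and $i-1$. So one of the $\phi_j$ cleans $P$, and by (D2) so do all later ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elimE}]
We determine the eventual sign of $P=P(a,Y)$ by asking quantifier-free questions about $a$. The number and length of the questions are primitive recursively bounded, so the resulting decision tree is the required formula. We may assume $P\ne0$. Let $M$ be as in Lemma~\ref{clean}.

Let $\alpha(n)$ be the maximum of $d(f)$ over the terms $f$ of size $\le n$. Take a sequence $\nu=n_0<n_1<\dots<n_{3M+2}$, where $n_{j+1}$ is a sufficiently large primitive recursive function of $n_j$, as required below. Find terms $f_j$ of size $\le n_j$ with $d(f_j)=\alpha(n_j)$.

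\medskip\noindent\underline{Case 1}: $\alpha(n_0)<\alpha(n_1)<\dots<\alpha(n_{3M+2})$.
By (b), $q_j=f_j-f_{j+1}$ has valuation $2\alpha(n_j)$. So the terms $\phi_k=|(q_{3k+1}/q_{3k})^\dagger|$, for $k\le M$, are active. By (a) and (b), $v\phi_k\ge s(\alpha(n_{3k}))>\alpha(n_{3k})$. The terms in $\phi_k$ required by Lemma~\ref{clean} have size $\le n_{3k+3}$. Hence $\phi_M$ cleans $P$, and we read off the eventual sign.

\medskip\noindent\underline{Case 2}: $\alpha(n_j)=\alpha(n_{j+1})=:\alpha$ for some $j$.
All terms used below have size small enough compared with $n_{j+1}$ that their values of $d_\lambda$ are $\le\alpha$. In particular, each active term $f$ satisfies $vf<s(vf)\le\alpha$. We shall find $\phi_*$, which is not a term, such that $v\phi_*=\alpha$ and the following hold.
\begin{enumerate}[(i)]
\item For each term $g$ in $a,\phi_*$ of bounded size, we can decide whether $g=0$. If $g\neq0$, we can find a term $p$ and $m\in\Z$ with $g\sim p\phi_*^m$.
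\item For the terms $p\neq0$ that arise and $m\ne0$, we have $(p\phi_*^m)^\dagger\succeq\phi_*$, and we can find the sign of $(p\phi_*^m)^\dagger$.
\end{enumerate}
Given this, we can find the sign of each such $g$ and decide whether $g\preceq1$. Moreover, $g\prec1$ implies $g\prec^\flat_{\phi_*}1$. For $m\neq0$ this follows from (ii), and for $m=0$ it holds because $p^\dagger$ is then an active term, so $p^\dagger\succ\phi_*$. Hence $\phi_*$ grounds $P$, and Lemma~\ref{ground} gives the eventual sign.

To find $\phi_*$, fix $n'$ between $n_j$ and $n_{j+1}$. We take $n'$ large enough to bound the sizes of the terms in Case~2b, and then $n_{j+1}$ large enough for Case~2a.

\medskip\noindent\underline{Case 2a}: some term $f$ of size $\le n'$ has $d_\lambda(f)=\alpha$.
By (e), take $\phi_*$ with $\lambda_{\phi_*}=f\pm\phi_*$, where the sign is given by $\Lambda(f)$. Then
\[(p\phi_*^m)^\dagger=e\mp m\phi_*,\qquad e:=p^\dagger-mf.\]
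If the term $e$ is active, then $e\succ\phi_*$, and otherwise $e\prec\phi_*$. By (d), this gives (ii). Since $\phi_*'=-\phi_*(f\pm\phi_*)$, each $g$ as in (i) is a quotient of ordinary polynomials in $\phi_*$ with terms as coefficients. By (ii), the nonzero monomials of such a polynomial have distinct valuations, and we can find the dominant one. This gives (i).

\medskip\noindent\underline{Case 2b}: every term $f$ of size $\le n'$ has $d_\lambda(f)<\alpha$.
By (e), take $\phi_*$ with $\omega_{\phi_*}=f_j\pm\phi_*^2$, where the sign is given by $\Omega(f_j)$. For $f=p^\dagger/m$ we have $(p\phi_*^m)^\dagger=m(f-\lambda_{\phi_*})$. Write $f=\lambda_\phi\mp\phi$ as in (e). Then $\phi\succ\phi_*$, so $f-\lambda_{\phi_*}\sim\mp\phi$ by (a) and (b). This gives (ii).

For any term $f$ of size $\le n'$, the term $q=\omega(f)-f_j$ has valuation $2d_\lambda(f)$. So $d_\lambda(-q^\dagger/2)=s(d_\lambda(f))>d_\lambda(f)$, and the term $f+q^\dagger/2$ has valuation $d_\lambda(f)$. Starting from $f=0$, we can therefore find a sequence of active terms, of any prescribed bounded length, which satisfies the hypothesis of Lemma~\ref{clean} for $d_\lambda$. Hence there is an active term $\phi\succ\phi_*$ which cleans $G(Y')$ for all $G\ne0$ of order $\le1$ whose coefficients are terms of bounded size.

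For such $G$, the conjugate of $G(Y')$ by $\phi$ has the form $p(Y')^w+R$, with $p$ a term and $R\prec^\flat_\phi p$. As $\phi_*/\phi$ is flat for $\phi$, we get $G(\phi_*)\sim p(\phi_*/\phi)^w$. Finally, the equation for $\phi_*$ expresses $\phi_*''$ rationally in $\phi_*$ and $\phi_*'$. So each $g$ as in (i) is a quotient of such values $G(\phi_*)$, or is zero. This gives (i).
\end{proof}

\begin{remark}
Our procedure may increase the order of a formula considerably at each quantifier, so the resulting bound for the full theory is not elementary. We do not know whether the theory of $\T$ has an elementary decision procedure.
\end{remark}

\end{document}
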